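# The nonlinear kinetic Fokker–Planck equation without Maxwellian bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(\partial_t+v\cdot\nabla_x)f=\rho_f^\beta\,\nabla_v\cdot(\nabla_vf+vf)$ for $0<\beta\le1$. Large-data classical solutions were known only below a Maxwellian, and their relaxation only between two Maxwellians. We show that every measurable datum $0\le f_{\rm in}\le K\langle v\rangle^{-m}$ with $m>d$ generates a global classical solution, and that vacuum disappears instantly. On the torus, if $m>d+1$, every solution converges exponentially to equilibrium, with constants that depend on the datum only through $K$ and the mass. We also prove uniqueness without any continuity assumption on the datum.

## 1. Introduction

Let $d\ge1$, $\beta\in(0,1]$, and $\Omega=\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or $\Omega=\mathbb R^d$. Write
$$\mathsf T=\partial_t+v\cdot\nabla_x,\qquad L=\nabla_v\cdot(\nabla_v+v),\qquad \mu=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad \|f\|_m=\|\langle v\rangle^mf\|_{L^\infty_{x,v}},$$
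where $\langle v\rangle=(1+|v|^2)^{1/2}$. We consider
$$\mathsf Tf=aLf,\qquad a=\rho^\beta,\qquad \rho=\int f\,dv,\qquad f|_{t=0}=f_{\rm in}.\tag{1.1}$$
The case $\beta=0$ is linear and is omitted.

### Previous results

Imbert and Mouhot [IM] proved global well-posedness on $\mathbb T^d$ for $\beta=1$ and Sobolev data with $\lambda\mu\le f_{\rm in}\le\Lambda\mu$. The strongest large-data result we know is due to Anceschi and Zhu [AZ, Theorem 1.1]:

* A global smooth solution exists if $f_{\rm in}$ is continuous and $0\le f_{\rm in}\le\Lambda\mu$. Continuity may be replaced by a positive lower bound on a ball of phase space.
* It is unique if, moreover, $f_{\rm in}$ is Hölder continuous and $\rho_{\rm in}\ge\lambda$.
* If $\lambda\mu\le f_{\rm in}\le\Lambda\mu$, it converges exponentially on $\mathbb T^d$. On $\mathbb R^d$, integrable perturbations of a Maxwellian that obey these bounds decay like $t^{-d/4}$.

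They expected that the lower Maxwellian bound could be removed. Recently, Carrillo, Koo and Song [CKS] gave an entropy method for relaxation which, they note, applies to (1.1). It assumes uniform-in-time macroscopic bounds, including $\lambda\le\rho\le\Lambda$.

### New results

A *solution* is a function $f\ge0$ on $(0,\infty)\times\Omega\times\mathbb R^d$ such that:

* $f,\nabla_vf,D_v^2f,\mathsf Tf$ are continuous and the equation holds pointwise;
* for some $m'>d$, $\sup_{0<t\le T}\|f(t)\|_{m'}<\infty$ for every $T$;
* $f(t)\to f_{\rm in}$ in $L^1_{\rm loc}$ as $t\to0$.

Throughout, $f_{\rm in}$ is measurable, not a.e. zero, and
$$0\le f_{\rm in}\le K\langle v\rangle^{-m}.$$

**Theorem A (existence and positivity).** *If $m>d$, then (1.1) has a solution. Every solution satisfies the following.*

*(a) $\|f(t)\|_m\le C_\delta e^{\delta t}$ for every $\delta>0$.*

*(b) Suppose $\int_{x_0+[0,1]^d}\rho_{\rm in}\ge M>0$, and let $\mathcal K\subset(0,\infty)\times\mathbb R^d$ be compact. Then $\rho(t,x_0+x)\ge c>0$ for $(t,x)\in\mathcal K$, where $c$ depends only on $d,\beta,m,K,M,\mathcal K$.*

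*(c) If $\|f_{\rm in}\|_n<\infty$ for all $n$, then $f$ is smooth for $t>0$. All its derivatives decay faster than any power of $|v|$, locally uniformly in $(t,x)$.*

The range $m>d$ is optimal, since otherwise $\rho_{\rm in}$ may be infinite.

**Theorem B (unconditional relaxation).** *Let $\Omega=\mathbb T^d$, $m>d+1$ and $M=\iint f_{\rm in}$. There are $c,C>0$, depending only on $d,\beta,m,K,M$, such that every solution satisfies*
$$\|f(t)-M\mu\|_m\le Ce^{-ct}\quad(t>0),\qquad c\le\rho(t,x)\le C\quad(t\ge1).$$
*If $\|f_{\rm in}\|_n<\infty$ for all $n$, every derivative of $f-M\mu$ is $O(e^{-ct})$ in every norm $\|\cdot\|_n$ for $t\ge1$. If $f_{\rm in}\le\Lambda\mu$, then $\|\mu^{-1/2}(f(t)-M\mu)\|_{C^k}\le C_ke^{-ct}$ for $t\ge1$.*

**Theorem C (uniqueness).** *Let $m>\frac{3d}2+2$. Suppose there are $\delta,r,R>0$ such that for every $x_0$ there is $|v_0|\le R$ with*
$$f_{\rm in}\ge\delta\quad\text{a.e. on }B_r(x_0)\times B_r(v_0).\tag{1.2}$$
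*Then the solution is unique.*

The uniqueness hypotheses of [AZ] imply (1.2), which requires no continuity.

**Theorem D (whole space).** *Let $\Omega=\mathbb R^d$, $f_{\rm in}\le\Lambda\mu$, and $f_{\rm in}-M\mu\in L^1$ for some $M>0$. Then every solution satisfies $\|\mu^{-1/2}(f(t)-M\mu)\|_{L^2}\le Ct^{-d/4}$, with $C$ depending on $d,\beta,\Lambda,M$ and $\|f_{\rm in}-M\mu\|_{L^1}$.*

Theorems B and D confirm the expectation of [AZ] for all $\beta\in(0,1]$, and Theorem B removes the upper Maxwellian bound as well. We do not treat uniqueness with initial vacuum, relaxation for $d<m\le d+1$, or the diffusion limit.

### Ideas and credits

There are four main points.

1. A polynomial tail feeds the Maxwellian part of $f$ only linearly in $\int\|a\|_\infty dt$. This excludes blow-up for $\beta\le1$.
2. Velocity averaging makes $a$ almost a function of time alone on most kinetic cylinders. An induction on scales then turns mass into a pointwise lower bound.
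3. The rate at which the tail thermalizes is the space-time divergence of a bounded field. This makes $\|\rho\|_{L^q}$ grow sublinearly, which suffices for a hypocoercivity estimate that tolerates vacuum.
4. Short-time averaging gains a factor $t^{3/2}$, which offsets the singularity of $|\nabla_vf|^2$ in the uniqueness proof.

We borrow several techniques. Polynomial barriers are used for a different equation in [GH]. The spreading of positivity from a ball follows [HST2, AZ], and conditions like (1.2) appear in [HST1]. Kernels with time-dependent coefficients are used in [HW]. The finite-difference bootstrap follows [IS, AZ], the splitting of $L$ is in the spirit of [GMM], and the hypocoercive corrector comes from [DMS, BDMMS, AZ].

**Notation.** Functions on $\mathbb T^d$ are also viewed as periodic functions on $\mathbb R^d$. We write $z=(t,x)$, and $\mathcal B_r(z)$ is a Euclidean ball in $\mathbb R^{1+d}$. We set $L^*=\Delta_v-v\cdot\nabla_v$, so that $L(\mu h)=\mu L^*h$, and $\mathsf Eh=\int h\mu\,dv$. The cutoff $\psi_R=\psi(v/R)$ equals $1$ on $B_R$ and is supported in $B_{2R}$, so $|L^*\psi_R|\le C\mathbf 1_{R\le|v|\le2R}$ for $R\ge1$. Testing with $\psi_R$ shows that mass is conserved on $\mathbb T^d$.

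### Results used

Let
$$Q_r(t_0,x_0,v_0)=\{-r^2<t-t_0\le0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},$$
and let $C^s_{\rm kin}$ be the kinetic Hölder spaces of [IM]. The $C^{2+s}_{\rm kin}$ norm controls $u,\nabla_vu,D^2_vu,\mathsf Tu$ in $C^s_{\rm kin}$. Suppose $\mathsf Tu=a(t,x)\Delta_vu+b\cdot\nabla_vu+F$ in $Q_1$, with $\lambda\le a\le\lambda^{-1}$ and $|b|\le\lambda^{-1}$.

**(H)** [GIMV] There are $\alpha_0,C>0$, depending on $d,\lambda$, such that $\|u\|_{C^{\alpha_0}_{\rm kin}(Q_{1/2})}\le C(\|u\|_\infty+\|F\|_\infty)$.

**(S)** [IM] For $s\in(0,1)$, $\|u\|_{C^{2+s}_{\rm kin}(Q_{1/2})}\le C(\|u\|_\infty+\|F\|_{C^s_{\rm kin}})$. Here $C$ also depends on $s$ and the $C^s_{\rm kin}$ norms of $a,b$.

We also use the existence statement of [AZ] recalled above, and the averaging lemma:

**(Av)** [DL] If $u\in L^2(\mathbb R^{1+d}\times B_3)$ and $\mathsf Tu\in L^2(\mathbb R^{1+d};H^{-2}(B_3))$, then $\int u\psi\,dv$ is bounded in $H^{1/6}(\mathbb R^{1+d})$ by a constant times the sum of these two norms.

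## 2. Barriers and regularity

**Lemma 2.1 (comparison).** *Let $a(t,x)\ge0$ be bounded and continuous for $t_0<t<t_1$. Let $u,\nabla_vu,D_v^2u$ be continuous and $\mathsf Tu$ locally bounded. Suppose that $\mathsf Tu\le aLu$ a.e. on $\{u>0\}$, that $u\le C\langle v\rangle^{-m'}$ with $m'>d$, and that $u_+(t)\to0$ in $L^1_{\rm loc}$ as $t\to t_0$. Then $u\le0$.*

*Proof.* The function $U=u_+^2$ satisfies $\mathsf TU\le aLU+daU$. Hence $y=\iint U\psi_Re^{-\langle x\rangle/R}$ satisfies $y'\le Cy+CR^{2d-2m'}$ and $y(t_0)=0$. Apply Grönwall's lemma and let $R\to\infty$. ∎

**Lemma 2.2 (upper barrier).** *Let $m>d$ and $\nu=(m-d)/2$. Let $f$ be a solution with $a\ge a_0\ge0$ for $t>t_0$ and $f(t_0)\le K\langle v\rangle^{-m}+\Lambda\mu$. Then*
$$f(t)\le Ke^{-\nu a_0(t-t_0)}\langle v\rangle^{-m}+\Big(\Lambda+C_mK\int_{t_0}^te^{-\nu a_0(s-t_0)}\|a(s)\|_\infty\,ds\Big)\mu.\tag{2.1}$$

*Proof.* We have $L\langle v\rangle^{-m}=(d-m)\langle v\rangle^{-m}+O(\langle v\rangle^{-m-2})$, so
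$$L\langle v\rangle^{-m}\le-\nu\langle v\rangle^{-m}+C_m\mu.$$
Since $L\mu=0$, the right side of (2.1) is a supersolution. Apply Lemma 2.1. ∎

*Proof of Theorem A(a).* Let $A(t)=\int_0^t\|a\|_\infty$ and $m_1=(m+d)/2$. For every $\varepsilon>0$ we have $f_{\rm in}\le\varepsilon\langle v\rangle^{-m_1}+\Lambda_\varepsilon\mu$. Use (2.1) with exponent $m_1$ and $a_0=0$. Since $\beta\le1$,
$$A'\le1+\|\rho\|_\infty\le C_\varepsilon+C\varepsilon A.$$
Thus $A(t)\le C_\delta e^{\delta t}$ for every $\delta>0$. A second use of (2.1) gives
$$\|f(t)\|_n\le C_n\|f_{\rm in}\|_n(1+A(t))\qquad\text{for every }n>d.\tag{2.2}$$
This proves (a). ∎

**Lemma 2.3 (lower barrier).** *Let $X$ be a $C^1$, piecewise $C^2$ curve on $[t_0,t_1]$, and let $V=X'$. Assume that $|V'(t)|\le Na(t,x)$ whenever $|x-X(t)|\le r$. If $f(t_0)\ge\delta$ on $B_r(X(t_0))\times B_r(V(t_0))$, then for $t_0<t\le t_1$*
$$f(t)\ge c\delta\quad\text{on }B_{r/2}(X(t))\times B_{\eta/2}(V(t)),\qquad\eta=\frac r{4(1+t_1-t_0)}.$$
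*Here $c>0$ depends only on $d,r$ and upper bounds for $N,|V|,a,t_1-t_0$.*

*Proof.* Put $q=(1-|v-V(t)|^2/\eta^2)_+$ and $\phi=q^3$. Then
$$N|\nabla_v\phi|-L\phi\le Cq^2-24\eta^{-2}q(1-q)\le C_1\phi.$$
Let $\zeta=\Theta(r-\eta(t-t_0)-|x-X(t)|)$, where $\Theta$ is smooth and nondecreasing, vanishes on $(-\infty,0]$, and equals $1$ on $[r/4,\infty)$. On the support of $\phi$ we have $\mathsf T\zeta\le0$. Therefore $\delta e^{-C_1\|a\|_\infty(t-t_0)}\zeta\phi$ is a subsolution, and Lemma 2.1 applies. ∎

**Lemma 2.4 (regularity away from vacuum).** *Let $\ell\le1$. Suppose that $f\le K\langle v\rangle^{-m}$ and $\rho\ge\lambda$ over $\mathcal B_\ell(z_0)$. There are $\alpha,C>0$, depending only on $d,\beta,m,K,\lambda$, such that:*

*(i) $|\nabla_vf(z_0,v)|\le C\ell^{-3/4+\alpha}\langle v\rangle^{1-m}$.*

*(ii) $\|\rho\|_{C^\alpha(\mathcal B_{\ell/2}(z_0))}\le C_\ell$. For $R\ge1$, the $C^\alpha(\mathcal B_{\ell/2}(z_0)\times B_R)$ norms of $f,\nabla_vf,D_v^2f,\mathsf Tf$ are at most $C_\ell R^C$.*

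*(iii) If $f\le K_n\langle v\rangle^{-n}$ for all $n$, then $f$ is smooth over $\mathcal B_{\ell/2}(z_0)$ and all its derivatives decay rapidly in $v$. The bounds depend on $f$ only through $\ell,\lambda,(K_n)$.*

*Proof.* Rescale a cylinder $Q_r(z,v)$ with $r=c\ell^{1/2}/\langle v\rangle$ to unit size. The drift becomes bounded, and we treat the zeroth-order term as a source. So (H) applies with right side $C\langle v\rangle^{-m}$.

The kinetic distance from $(z,v)$ to $(z',v)$ is at most $C(\langle v\rangle|z-z'|)^{1/3}$. Hence, for $z,z'\in\mathcal B_{3\ell/4}(z_0)$,
$$|f(z,v)-f(z',v)|\le C\big(\langle v\rangle^4|z-z'|\,\ell^{-3/2}\big)^{\alpha_0/3}\langle v\rangle^{-m}.$$
This is trivial when the bracket is not small. Decrease $\alpha_0$ so that $4\alpha_0/3<m-d$, and integrate in $v$:
$$|\rho(z)-\rho(z')|\le C(|z-z'|\,\ell^{-3/2})^{\alpha_0/3}.$$

Now take $r'=c\ell^{1/4}r$. Since $r'^2\langle v\rangle\le\ell^{3/2}$, the coefficients rescaled from $Q_{r'}(z,v)$ are uniformly Hölder continuous. By (H), the oscillation of $f$ on this cylinder is at most $C\ell^{\alpha_0/4}\langle v\rangle^{-m}$. The rescaled source has Hölder norm at most $Cr'^2\langle v\rangle^{-m}$. Applying (S) to $f-f(z,v)$ gives (i) and (ii), for a small $\alpha$.

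For (iii), let $X^s$ be the space of functions whose $C^s$ norms on $U\times B_1(v)$ decay faster than any power of $|v|$, for each $U\Subset\mathcal B_\ell(z_0)$. Define $X^s_{\rm kin}$ likewise. For $0<s<1$ we have $X^s\subset X^s_{\rm kin}$ and $X_{\rm kin}^{2+s}\subset X^{1/3}$. The argument above gives $f\in X^{1/3}$. Hence $a\in C^{1/3}_{\rm loc}$, and (S) gives $f\in X_{\rm kin}^{2+1/6}$.

Let $\delta_h$ denote a finite difference in $z$. It commutes with $\mathsf T$ and $L$. We claim that
$$\delta_{h_1}\cdots\delta_{h_j}f=O(\pi)\ \text{ in }X_{\rm kin}^{2+1/6},\qquad \pi=\prod_i|h_i|^{1/6}.$$
Assume this for orders below $j$, and let $u=\delta_{h_1}\cdots\delta_{h_j}f$. The inequality $\|\delta_hF\|_{C^{1/6}}\le C|h|^{1/6}\|F\|_{C^{1/3}}$ gives $u=O(\pi)$ in $X^{1/6}$. The corresponding $C^{1/6}_{\rm loc}$ bounds follow for differences of $\rho$ up to order $j$. They follow for $a$ by the discrete product and chain rules, since $\rho\ge\lambda$.

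Now $(\mathsf T-aL)u$ is a sum of products of a difference of $a$ with $L$ applied to a translated difference of $f$ of order below $j$. It is therefore $O(\pi)$ in $X^{1/6}_{\rm kin}$, and (S) proves the claim.

Thus $\delta_h^jf=O(|h|^{j/6})$ for every $j$. By the finite-difference characterization of Hölder–Zygmund spaces, $f$ is smooth in $z$ with rapidly decaying derivatives. Elliptic regularity in $v$, applied to $Lf=a^{-1}\mathsf Tf$ and its $z$-derivatives, finishes the proof. ∎

## 3. From mass to a pointwise lower bound

For $H\ge1$, the scaling
$$f\mapsto H^{-1}f(H^{-\beta}t,H^{-\beta}x,v)\tag{3.1}$$
preserves the equation on $\mathbb R^d$. In Lemmas 3.1–3.3 we therefore assume $f\le\langle v\rangle^{-m}$, and constants depend only on $d,\beta,m$ and the stated exponents. In Lemmas 3.2 and 3.3, the equation and this bound are needed only at times within $w^{1/3}$ of the base point.

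Let $G_w$ be the centered Gaussian density on $\mathbb R^d$ with covariance $w^2I$, and put $\rho_w=G_w*_x\rho$.

**Lemma 3.1.** *There is $\gamma\in(0,1)$ such that, for $\ell,w\le1$,*
$$\frac1{|\mathcal B_\ell|}\int_{\mathcal B_\ell(z)}\big(|\rho(\cdot+h)-\rho|+|a(\cdot+h)-a|\big)\le C(|h|/\ell)^\gamma,\tag{3.2}$$
$$|\rho_w(z)-\rho_w(z')|\le C(|z-z'|/w)^\gamma.\tag{3.3}$$
*In (3.2), either $|h|\le\ell$ or $h$ is spatial, and the standing assumptions are to hold at times within $4\ell$ of $z$. In particular, the mean of $|\rho-\rho_w|$ over $\mathcal B_\ell(z)$ is at most $C(w/\ell)^\gamma$.*

*Proof.* Rescale $(t,x)$ by $\ell$. The equation becomes $\mathsf Tf=\Delta_v(\ell af)+\nabla_v\cdot(\ell avf)$. Cut off in $(t,x)$, rescale $(x,v)$ by $R$, and apply (Av). This bounds $\int f\psi_R\,dv$ in $H^{1/6}(\mathcal B_2)$ by $CR^{N}$, with $N=N(d)$. The remaining part of $\rho$ is $O(R^{d-m})$. Optimizing in $R$ gives (3.2) for $\rho$ when $|h|\le\ell$, and larger spatial $h$ are trivial. For $a$, use $|a(z)-a(z')|\le|\rho(z)-\rho(z')|^\beta$.

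For (3.3), we have $|\nabla_x\rho_w|\le C/w$. Testing the equation with $G_w(x-\cdot)\psi_R$ gives
$$|\rho_w(t,x)-\rho_w(t',x)|\le CR^{d-m}+CR|t-t'|/w.$$
Optimize again in $R$. ∎

**Lemma 3.2.** *For each $\sigma\in(0,1)$ there are $\vartheta\in(\frac12,\frac23)$ and $\alpha,c,C>0$ with the following property. If $\lambda\le1$, $w\le c$, $\ell=w^\vartheta$ and*
$$|\{\rho<\lambda\}\cap\mathcal B_\ell(z)|\le w^\sigma|\mathcal B_\ell|,$$
*then $|\rho_w(z)-\rho_{w/2}(z)|\le C\lambda^{-1/2}w^\alpha$.*

*Proof.* Translate $z$ to $0$. For a small $\eta>0$, set
$$R=w^{-\eta},\qquad\varepsilon=R^{-d-1},\qquad\tau=(w/\varepsilon)^{2/3},\qquad\ell=R^2\tau.$$
Then $\ell=w^\vartheta$ with $\vartheta\in(\frac12,\frac23)$, and we may assume $R\ge2$.

*The test function.* Fix $|v_0|\le R$, and put $\bar a(s)=a(-s,-sv_0)$ for $0\le s\le\tau$. Let $\Gamma_{w,s}$ be the centered Gaussian density on $\mathbb R^d\times\mathbb R^d$ with covariance
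$$\left[\begin{pmatrix}w^2&0\\0&\tau\end{pmatrix}+2\int_0^s\bar a(r)\begin{pmatrix}r^2&r\\r&1\end{pmatrix}dr\right]\otimes I_d.\tag{3.4}$$
Define $\Phi(-s,x,v)=(\Gamma_{w,s}-\Gamma_{w/2,s})(x+sv,\,v-v_0)$. Then
$$\mathsf T\Phi+\bar a\Delta_v\Phi=0,\qquad\Phi(0,x,v)=(G_w-G_{w/2})(x)\,G_{\sqrt\tau}(v-v_0).$$

Divide the two arguments of $\Gamma$ by $\tau^{3/2}$ and $\tau^{1/2}$ respectively. The covariances then have eigenvalues in $[\varepsilon^2/4,C]$. Consequently, for $j=1,2$,
$$|\nabla_v^j\Phi(-s,x,v)|\le C\varepsilon^{-2d-2}\tau^{-j/2}\,G_{C\tau^{3/2}}(x+sv_0)\,G_{C\tau^{1/2}}(v-v_0).$$
The equation gives
$$\frac d{dt}\iint f\Phi=\iint f\,[(a-\bar a)\Delta_v\Phi-av\cdot\nabla_v\Phi].$$
Since $\langle v\rangle f\le1$, we obtain
$$\Big|\iint f\Phi\,\big|_{t=0}\Big|\le\|\Phi(-\tau)\|_{L^1}+C\varepsilon^{-2d-2}\big(\tau^{1/2}+e(v_0)\big),\tag{3.5}$$
where
$$e(v_0)=\frac1\tau\int_0^\tau\!\!\int|a(-s,y-sv_0)-a(-s,-sv_0)|\,G_{C\tau^{3/2}}(y)\,dy\,ds.$$
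We integrate (3.5) over $|v_0|\le R$. The integral of $\iint f\Phi|_{t=0}$ equals $\rho_w(0)-\rho_{w/2}(0)+O(R^{d-m})$.

*The error term.* Times $s\le\delta\tau$ contribute at most $C\delta R^d$ to $\int e\,dv_0$. For $s\ge\delta\tau$, substitute $x=-sv_0$ and use (3.2) on $\mathcal B_{2R\tau}$. These times contribute at most $C\delta^{-d}R^{d+1}\tau^{\gamma/2}$. With $\delta=\tau^{\gamma/(2d+2)}$ we get
$$\int_{B_R}e\,dv_0\le CR^{d+1}\tau^{\gamma/(2d+2)}.$$

*The main term.* Call $v_0$ good if $\rho(-s,-sv_0)\ge\lambda$ for a set of $s\in[\tau/2,\tau]$ of measure at least $\tau/4$. By the same substitution, the other $v_0\in B_R$ form a set of measure at most
$$C\tau^{-d-1}w^\sigma|\mathcal B_\ell|\le CR^{2d+2}w^\sigma.$$
For these we use $\|\Phi(-\tau)\|_{L^1}\le2$.

For good $v_0$,
$$\varsigma^2:=\min_{b\in\mathbb R}2\int_0^\tau(r-b)^2\bar a(r)\,dr\ge c\lambda\tau^3.$$
At $s=\tau$, the integral term in (3.4) dominates $\operatorname{diag}(\varsigma^2,0)$. Hence
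$$\|\Phi(-\tau)\|_{L^1}\le\|(G_w-G_{w/2})*G_\varsigma\|_{L^1}\le Cw/\varsigma\le C\varepsilon\lambda^{-1/2}.$$

Altogether, with $N=N(d)$,
$$|\rho_w(0)-\rho_{w/2}(0)|\le C\big(R^{d-m}+\lambda^{-1/2}R^{-1}+R^{2d+2}w^\sigma+R^N\tau^{\gamma/(2d+2)}\big).$$
Since $\tau\le w^{1/2}$, a small enough $\eta$ gives the result. ∎

**Lemma 3.3 (no small holes).** *For each $\sigma\in(0,1)$ there are $c,N>0$ with the following property. Suppose that $\lambda\le1$, $w\le c\lambda^N$, $\rho_w(z_0)\ge4\lambda$, and*
$$|\{\rho<\lambda\}\cap\mathcal B_\ell(z_0)|\le w^\sigma|\mathcal B_\ell|\qquad\text{for all }\ell\in[w^2,w^{1/2}].$$
*Then $\rho\ge2\lambda$ on $\mathcal B_{w^2}(z_0)$.*

*Proof.* Take $\vartheta,\alpha$ from Lemma 3.2 for the exponent $\sigma'=\min(\sigma,\gamma)/5$. Put $r=w^2$, $w_n=2^{-n}w$ and $\ell_n=w_n^\vartheta$. Let $r_0=2r$. Let $r_{n+1}=r_n$ if $\ell_n\ge r/4$, and $r_{n+1}=r_n-\ell_n$ otherwise. Since $\vartheta>\frac12$, all $r_n$ exceed $r$.

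We prove by induction that
$$\rho_{w_n}\ge3\lambda-C\lambda^{-1/2}\sum_{j<n}w_j^\alpha\ge2\lambda\qquad\text{on }\mathcal B_{r_n}(z_0).$$
The second inequality, like the smallness conditions below, follows from $w\le c\lambda^N$. The case $n=0$ follows from (3.3).

Let $z\in\mathcal B_{r_{n+1}}(z_0)$. By Lemma 3.2, it suffices to show that $\{\rho<\lambda\}$ occupies a proportion at most $w_n^{\sigma'}$ of $\mathcal B_{\ell_n}(z)$.

* If $\ell_n\ge r/4$, then $\mathcal B_{\ell_n}(z)\subset\mathcal B_{9\ell_n}(z_0)$, $9\ell_n\in[w^2,w^{1/2}]$ and $w_n\ge w^4/16$. By hypothesis, the proportion is at most $Cw^\sigma\le Cw_n^{\sigma/4}\le w_n^{\sigma'}$.
* Otherwise $\mathcal B_{\ell_n}(z)\subset\mathcal B_{r_n}(z_0)$, where $\rho_{w_n}\ge2\lambda$. By Lemma 3.1, the proportion is at most $C\lambda^{-1}(w_n/\ell_n)^\gamma\le C\lambda^{-1}w_n^{\gamma/3}\le w_n^{\sigma'}$.

This closes the induction. Since $\rho$ is continuous and bounded, we may let $n\to\infty$. ∎

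### Proof of Theorem A(b) and (c)

Take $x_0=0$. By (a) and (3.1), we may assume $f\le\langle v\rangle^{-m}$ on the relevant time interval. Let $t_*>0$ be the earliest time in $\mathcal K$. All constants below depend only on the quantities listed in (b).

The mass assumption gives $\rho_1(0,0)\ge16\lambda$ for some $\lambda\in(0,1]$. By (3.3), $\rho_1(t,0)\ge12\lambda$ for $t\le t_1$, with some $t_1\le t_*/2$. As $\rho$ is bounded, $\{\rho\ge8\lambda\}$ has measure at least $c$ in $U=[t_1/2,t_1]\times B_C$.

Sum over dyadic $\ell$ below a small fixed multiple of $t_1$, and set
$$\mathcal H(z)=\sum_\ell\ell^{-\gamma/2}\Big(|\rho_\ell(z)-\rho(z)|+\frac1{|\mathcal B_\ell|}\int_{\mathcal B_\ell(z)}|\rho-\rho(z)|\Big).$$
Estimate (3.2), used at a fixed scale, gives $\int_U\mathcal H\le C$. So some $z_0=(t_0,y_0)\in U$ has $\rho(z_0)\ge8\lambda$ and $\mathcal H(z_0)\le C$. For a small dyadic $w$, Lemma 3.3 applies at $z_0$ with $\sigma=\gamma/5$. Hence $\rho\ge2\lambda$ on a ball $\mathcal B_r(z_0)$ of controlled radius.

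The tail bound provides $|v_0|\le C$ with $f(z_0,v_0)\ge c$. By Lemma 2.4(ii), $f(t_0)\ge c/2$ on $B_{r'}(y_0)\times B_{r'}(v_0)$ for a controlled $r'\le r/4$.

Let $(t,x)\in\mathcal K$. Start a curve at $(t_0,y_0)$ with velocity $v_0$, accelerate it uniformly to a velocity $v_1$ during a time $\tau\le t_*/4$, and continue in a straight line. Choose $v_1$ so that the curve reaches $x$ at time $t$. Since $t-t_0\ge t_*/2$, we have $|v_1|\le C$ independently of $\tau$. Fix $\tau$ so small that the acceleration takes place in $\mathcal B_{r/2}(z_0)$. Lemma 2.3, with radius $r'$, gives $\rho(t,x)\ge c$. This proves (b).

Part (c) follows from (b), (2.2) and Lemma 2.4(iii). ∎

### Proof of existence

Mollify $f_{\rm in}$ and truncate it in $v$. This gives continuous data $f^j_{\rm in}\to f_{\rm in}$ in $L^1_{\rm loc}$, each below some Maxwellian, with $\|f^j_{\rm in}\|_m\le CK$. Let $f^j$ be solutions provided by [AZ].

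Parts (a), (b) and Lemma 2.4(ii) apply uniformly for large $j$. A subsequence therefore converges locally uniformly for $t>0$, together with $\nabla_vf^j,D_v^2f^j,\mathsf Tf^j$ and the densities. The limit $f$ solves the equation and satisfies (a).

For $0\le\varphi\in C_c^\infty(\Omega\times\mathbb R^d)$, the equation and the inequality $\mathsf T(f^2)\le aL(f^2)+daf^2$ give
$$\Big|\iint(f^j(t)-f^j_{\rm in})\varphi\Big|\le C_\varphi t,\qquad\iint f^j(t)^2\varphi\le\iint(f^j_{\rm in})^2\varphi+C_\varphi t\qquad(t\le1).$$
Both pass to the limit, and together they imply $f(t)\to f_{\rm in}$ in $L^2_{\rm loc}$. Theorem A is proved. ∎

## 4. Relaxation

In §§4.1–4.3, $\Omega=\mathbb T^d$, $m>d+1$ and $p=\max(4,2d)$. Constants depend only on $d,\beta,m,K,M$ and the indicated parameters. We move the time origin to $t=1$. Then $a$ is positive and Hölder continuous on each $[0,T]\times\mathbb T^d$.

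We use auxiliary linear equations with this coefficient $a$. Let $0\le\chi\in C_c^\infty(\mathbb R^d_v)$, and let $g_0$ be continuous with $0\le g_0\le f(t_0)$. Then
$$\mathsf Tg=a(L-\chi)g,\qquad g(t_0)=g_0\tag{4.1}$$
has a classical solution with $0\le g\le f$. Indeed, for smooth approximations of $a$ and $g_0$, the Feynman–Kac formula gives nonnegative solutions bounded by $C_T\langle v\rangle^{-m}$. One passes to the limit with (H) and (S), as in the existence proof, and applies Lemma 2.1.

Whenever an energy identity is used below, the unknown is bounded on finite time intervals, so the cutoffs $\psi_R$ justify it. Integrals and norms of $h,k,s$ in $(x,v)$ refer to the measure $\mu\,dx\,dv$.

### 4.1. Hypocoercivity with vacuum

**Lemma 4.1.** *Let $0\le h\le\Lambda$ solve $\mathsf Th=aL^*h$ on $[t_0,t_1]$, with $\mu h\le f$ and $\bar h:=\int h\ge M/2$. Suppose $\|a(t)\|_{L^p}\le P$ on this interval, where $P\ge1$. Then*
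$$\|h(t_1)-\bar h\|_{L^2}\le C_\Lambda e^{-c_\Lambda(t_1-t_0)/P}.$$

*Proof.* Put $n=\mathsf Eh$, $j=\mathsf E(vh)=\mathsf E\nabla_vh$ and $\Pi=\mathsf E((v\otimes v-I)h)$. Then
$$\partial_tn+\operatorname{div}j=0,\qquad\partial_tj+\nabla n+\operatorname{div}\Pi=-aj.$$
Let $X=\|n-\bar h\|_{L^2}^2$, $Z=\|h-n\|_{L^2}^2$ and $D=\int a|\nabla_vh|^2$. We have $(X+Z)'=-2D$ and $\|j\|_{L^2}^2+\|\Pi\|_{L^2}^2\le CZ$.

Solve $-\Delta\Psi=n-\bar h$ and set $I=\int j\cdot\nabla\Psi$. The Hölder and Sobolev inequalities give $\int a|\nabla\Psi|^2\le CPX$. Also $\int a|j|^2\le D$ and $\|\nabla\partial_t\Psi\|_{L^2}\le\|j\|_{L^2}$. Therefore
$$I'=-X+\int\Pi:\nabla^2\Psi-\int aj\cdot\nabla\Psi+\int j\cdot\nabla\partial_t\Psi\le-\tfrac34X+CZ+CPD.$$

Let $\delta\le\bar h/2$. Where $n\ge\delta$, we have $a\ge\delta^\beta$ and use the Gaussian Poincaré inequality. Where $n<\delta$, we use $\mathsf E(h-n)^2\le\Lambda\delta$. Thus
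$$Z\le\delta^{-\beta}D+\Lambda\delta\,|\{n<\bar h/2\}|\le\delta^{-\beta}D+C\Lambda\delta X.\tag{4.2}$$
For small $\delta$ this gives $I'\le-\frac12(X+Z)+CPD$. Since $|I|\le C(X+Z)$, the functional $\mathcal E=X+Z+\varepsilon I/P$ is comparable to $X+Z$ for small $\varepsilon$, and $\mathcal E'\le-c\,\mathcal E/P$. ∎

### 4.2. Sublinear growth of the density

Choose $0\le\chi\in C_c^\infty$ so large on a large ball that
$$(L-\chi)\langle v\rangle^{-m}\le0,\qquad(L^*-\chi)\langle v\rangle\le-\tfrac12\langle v\rangle.\tag{4.3}$$
Let $g$ solve (4.1) with $g(0)=f(0)$. By Lemma 2.1, $g\le C\langle v\rangle^{-m}$ for all time.

Write $f=g+\mu k$. Then $k\ge0$, $k(0)=0$, and
$$\mathsf Tk=aL^*k+s,\qquad0\le s:=a\chi g/\mu\le Ca.$$
Lemma 2.1 gives $k\le C\int_0^t\|a\|_\infty$. Put $n=\mathsf Ek$ and $S=\mathsf Es$. Then $n\le\rho\le n+C$, and
$$S=-\partial_t\int g\,dv-\operatorname{div}_x\int vg\,dv.\tag{4.4}$$
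Both moments in (4.4) are uniformly bounded because $m>d+1$. Moreover $\int_0^\infty\!\int S\le M$.

**Lemma 4.2.** *For every $q\ge p$, $\ \|\rho(t)\|_{L^q}\le C_q(1+t)^{1-\frac1{2q}}$.*

*Proof.* Fix $T$. In this proof $\iint$ denotes integration over $0<t<T$ and all remaining variables. Set
$$y_q(t)=\int k(t)^q,\qquad Y=3+\sup_{t\le T}y_q,\qquad\mathcal L=\log Y,\qquad J=\iint sk^{q-1}<\infty.$$
The energy identity gives
$$\sup_{t\le T}y_q+\iint ak^{q-2}|\nabla_vk|^2\le CJ.\tag{4.5}$$

*Step 1: the potential of $S$.* Extend $S$ by zero outside $[0,T]$. Testing (4.4) with a spatial cutoff gives $\int_{\mathcal B_r(z)}S\le Cr^d$ for $r\le1$. Since $\|S(t)\|_{L^q}\le CY$ and $q\ge2d$, Hölder's inequality also gives $\int_{\mathcal B_r(z)}S\le CYr^{d+1/2}$. For the kernel $\Gamma(z)=|z|^{-d}e^{-|z|/2}$ on $\mathbb R^{1+d}$, a dyadic sum yields
$$\|\Gamma*S\|_\infty\le C+C\sum_{i\ge0}\min(1,Y2^{-i/2})\le C\mathcal L.\tag{4.6}$$

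*Step 2: a macroscopic identity at each level.* For $\kappa>0$, define
$$\Sigma(\kappa)=\iint s\mathbf 1_{k>\kappa},\qquad\mathcal D_\kappa=\kappa^{-2}\iint a|\nabla_vk|^2\mathbf 1_{\kappa<k<2\kappa},\qquad\mathcal M_\kappa=\iint k\mathbf 1_{k>\kappa}.$$
Fix $\kappa\ge1$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\phi=\Theta(k/\kappa)$, extended by zero outside $[0,T]$, and $\Phi=\mathsf E\phi$. Then
$$\mathsf T\phi=\big(aL^*\phi-a\kappa^{-2}\Theta''|\nabla_vk|^2+\kappa^{-1}\Theta's\big)\mathbf 1_{0<t<T}-\phi(T)\delta_{t=T}.$$

Write $\bar v=(1,v)$, and choose $\varphi_0,\dots,\varphi_d\in C_c^\infty(\mathbb R^d)$ with $\mathsf E(\varphi_i\bar v_j)=\delta_{ij}$. Taking moments gives, on $\mathbb R\times\mathbb T^d$,
$$\nabla_z\Phi=\mathcal R-\operatorname{div}_z\Pi,\qquad\mathcal R_i=\mathsf E(\varphi_i\mathsf T\phi),\qquad\Pi_{ij}=\mathsf E\big(\varphi_i\bar v_j(\phi-\Phi)\big).\tag{4.7}$$

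The Poincaré inequality gives $|\Pi|^2\le C\,\mathsf E|\nabla_v\phi|^2$. Also
$$|\Pi|\le C\Phi\le C\min(1,n/\kappa)\le C\kappa^{-\beta}a.$$
Hence
$$\|\Pi\|_{L^3}^3\le C\kappa^{-\beta}\mathcal D_\kappa.\tag{4.8}$$

Next, $a\le C+n\le C\kappa+\mathsf E(k\mathbf 1_{k>\kappa})$, so $\iint a\mathbf 1_{k>\kappa}\le C\mathcal M_\kappa$. Using $\mathsf E(\varphi_iL^*\phi)=-\mathsf E(\nabla\varphi_i\cdot\nabla_v\phi)$ and the Cauchy–Schwarz inequality, we bound the total variation of $\mathcal R$:
$$\|\Phi\|_{L^1}+\|\mathcal R\|_{\rm TV}\le C\Big((\mathcal D_\kappa\mathcal M_\kappa)^{1/2}+\mathcal D_\kappa+\frac{\mathcal M_\kappa+\Sigma(\kappa)}\kappa+\int\mathbf 1_{k(T)>\kappa}\Big).\tag{4.9}$$

*Step 3: the level-set inequality.* By (4.7),
$$\Phi=\Phi_1+\Phi_2,\qquad\Phi_1=(1-\Delta_z)^{-1}\operatorname{div}_z\operatorname{div}_z\Pi,\qquad\Phi_2=(1-\Delta_z)^{-1}(\Phi-\operatorname{div}_z\mathcal R).$$
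The Calderón–Zygmund inequality gives $\|\Phi_1\|_{L^3}\le C\|\Pi\|_{L^3}$. The Bessel kernel and its gradient are bounded by $C\Gamma$, so $|\Phi_2|\le C\,\Gamma*(\Phi+|\mathcal R|)$. We estimate $\Sigma(2\kappa)$ on three sets that cover all $(t,x)$.

* On $\{\Phi\le\frac12\}$ we have $\mathsf E\mathbf 1_{k>2\kappa}\le4\mathsf E(\phi-\Phi)^2\le4\mathsf E|\nabla_v\phi|^2$. Since $s\le Ca$, the contribution is at most $C\mathcal D_\kappa$.
* The set $\{|\Phi_1|>\frac14\}$ has measure at most $C\kappa^{-\beta}\mathcal D_\kappa$ by (4.8). Also $S\le C\kappa^{3\beta/2}+Cn\mathbf 1_{n>\kappa^{3/2}}$. The contribution is at most $C\kappa^{1/2}\mathcal D_\kappa+C\iint n\mathbf 1_{n>\kappa^{3/2}}$.
* The set $\{|\Phi_2|>\frac14\}$ contributes at most $4\iint S|\Phi_2|$. By (4.6), this is at most $C\mathcal L$ times the left side of (4.9).

Let $\varepsilon>0$. For $\kappa\ge C_\varepsilon\mathcal L$, Young's inequality now gives
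$$\Sigma(2\kappa)\le\varepsilon\kappa\mathcal D_\kappa+\varepsilon\Sigma(\kappa)+C_\varepsilon\mathcal L^2\frac{\mathcal M_\kappa}\kappa+C\mathcal L\int\mathbf 1_{k(T)>\kappa}+C\iint n\mathbf 1_{n>\kappa^{3/2}}.$$
For smaller $\kappa$ we use $\Sigma\le M$.

*Step 4: integration over levels.* Multiply by $\kappa^{q-2}$ and integrate in $\kappa$. The left side gives $c_qJ$. By (4.5), the first two terms on the right give at most $C\varepsilon J$, which we absorb. The next two give at most $C\mathcal L^2(1+T)\sup_{t\le T}y_{q-1}$. The last gives $C\iint n^{(2q+1)/3}$, and $(2q+1)/3\le q-1$ because $q\ge4$. Hence
$$J\le C\mathcal L^q(1+T)\big(1+\sup_{t\le T}y_{q-1}\big).$$
Since $y_1\le M$, interpolation gives $y_{q-1}\le CY^{1-1/(q-1)}$. By (4.5),
$$Y^{1/(q-1)}\le C(1+T)(\log Y)^q.$$
Thus $Y\le C(1+T)^{q-1/2}$. Finally, $\|\rho(T)\|_{L^q}\le C+Y^{1/q}$. ∎

### 4.3. Proof of Theorem B

*Step 1: a uniform $L^p$ bound.* Let $\mu h$ solve (4.1) with $\chi=0$ and $h(0)=\min(f(0)/\mu,\Lambda)$. Since $f(0)\le C\langle v\rangle^{-m}$, a controlled choice of $\Lambda$ ensures $\bar h\ge M/2$. By comparison, $h\le\Lambda$ and $\rho\ge\mathsf Eh$.

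Apply Lemma 4.1 on $[0,t]$ with $P=C(1+t)^{1-1/(2p)}$, as Lemma 4.2 allows. This gives
$$|\{\rho(t)<M/4\}|\le C\exp(-ct^{1/(2p)}).$$
For $g$ as in §4.2, let $\mathcal G(t)=\iint g\langle v\rangle\,dx\,dv$. By (4.3),
$$\mathcal G'\le-\tfrac12\iint ag\langle v\rangle\,dx\,dv\le-c\,\mathcal G+C|\{\rho<M/4\}|.$$
So $\mathcal G$ decays faster than any power of $t$. By (4.4), so does $\int_t^{t+1}\|s\|_{L^1}$.

Lemma 4.2 with $q=2p$ gives $\|s(t)\|_{L^{2p}}\le C(1+t)$. Interpolating on unit time intervals, we get $\int_0^\infty\|s\|_{L^p}\,dt\le C$. Since $\|k(t)\|_{L^p}\le\int_0^t\|s\|_{L^p}$, it follows that $\sup_t\|\rho(t)\|_{L^p}\le C$. Lemma 4.1 now applies with constant $P$, and yields
$$\|(M/2-\rho(t))_+\|_{L^1}\le Ce^{-c_0t}.\tag{4.10}$$

*Step 2: a uniform lower bound.* Fix $(t_0,x_0)$ with $t_0$ large. By Theorem A(a), we can take
$$H=C_\delta e^{\delta t_0}\ge\max\Big(1,\,M,\,\sup_{t\le t_0+1}\|f(t)\|_m\Big).$$
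Rescale by (3.1), and denote the new density and base point by $\tilde\rho$ and $z_0$. Put $\lambda=M/(16H)$ and $w=c\lambda^N$, with $c,N$ from Lemma 3.3 for $\sigma=\frac12$. By (4.10), for $\ell\in[w^2,w^{1/2}]$,
$$\tilde\rho_w(z_0)\ge8\lambda-Cw^{-d}H^de^{-c_0t_0},\qquad\frac{|\{\tilde\rho<\lambda\}\cap\mathcal B_\ell(z_0)|}{|\mathcal B_\ell|}\le C\lambda^{-1}w^{-2d}H^de^{-c_0t_0}.$$
So Lemma 3.3 applies once $H^{N'}e^{-c_0t_0}$ is small, where $N'=N'(d,\beta,m)$. Choose $\delta=c_0/(2N')$. We obtain $\rho(t_0,x_0)\ge M/8$ for all $t_0\ge C$.

Return to the original time variable. Together with Theorem A(b), this gives $\rho\ge c$, and hence $a\ge a_0>0$, for $t\ge\frac12$.

*Step 3: conclusion.* Use (2.1) from time $1$, together with $\|a(t)\|_\infty\le Ce^{\nu a_0t/2}$. This gives
$$f(t)\le Ce^{-ct}\langle v\rangle^{-m}+\Lambda_1\mu.\tag{4.11}$$
In particular $\rho\le C$.

For large $t$, restart $h$ at time $t/2$ from $\min(f(t/2)/\mu,\Lambda_1)$. The remainder $f-\mu h\ge0$ has conserved mass, which is at most $Ce^{-ct}$ by (4.11). Lemma 4.1 therefore gives $\|f(t)-M\mu\|_{L^1}\le Ce^{-ct}$.

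On $|v|\le t$, interpolate this with the Hölder bound of Lemma 2.4(ii), which is polynomial in $t$. On $|v|\ge t$, use (4.11). We obtain $\|f(t)-M\mu\|_m\le Ce^{-ct}$.

For rapidly decaying data, (2.1) bounds every $\|f(t)\|_n$ uniformly in time. Lemma 2.4(iii) then bounds all weighted derivatives uniformly for $t\ge1$. Interpolation against sufficiently high norms gives their decay at rate $c/2$.

If $f_{\rm in}\le\Lambda\mu$, then $f\le\Lambda\mu$, so $|f-M\mu|\le Ce^{-ct/4}\mu^{3/4}$. Interpolating on unit balls with exponent $4/5$ gives the last assertion at rate $c/5$. Decreasing $c$ completes the proof. ∎

### 4.4. Proof of Theorem D

Take $h=f/\mu\le\Lambda$, so that $n=\mathsf Eh=\rho$ and $a\le\Lambda^\beta$. Test $\mathsf T|f-M\mu|\le aL|f-M\mu|$ with $\psi_Re^{-\langle x\rangle/R^2}$ and let $R\to\infty$. This shows that $\|f(t)-M\mu\|_{L^1}$ is nonincreasing. The same cutoffs justify $E'=-2D$ for $E=\|h-M\|_{L^2}^2\le C$, where $D$ and $Z$ are as in Lemma 4.1.

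Put $u=\rho-M$. Since $\hat u$ is uniformly bounded, we can fix $\epsilon\in(0,1]$ so that the part of $u$ with frequencies $|\xi|\le\epsilon$ is at most $M/4$ in $L^\infty$. Repeat the proof of Lemma 4.1 with
$$\hat\Psi=\frac{\hat u}{\epsilon^2+|\xi|^2},\qquad X=\int\frac{|\xi|^2}{\epsilon^2+|\xi|^2}|\hat u|^2\,d\xi.$$
We have $\|\nabla\Psi\|_{H^1}^2\le CX$. The high-frequency part of $u$ has squared $L^2$ norm at most $2X$, so $|\{\rho<M/2\}|\le CX$ and (4.2) still holds. Hence $I'\le-\frac12(X+Z)+CD$.

For $r\le1$ we have $\|u\|_{L^2}^2\le Cr^d+Cr^{-2}X$. Therefore $E\le C(X+Z)^{d/(d+2)}$. For small $\varepsilon$, the functional $\mathcal E=E+\varepsilon I$ is comparable to $E$ and satisfies $\mathcal E'\le-c\,\mathcal E^{1+2/d}$. Thus $E\le Ct^{-d/2}$. ∎

## 5. Proof of Theorem C

Let $f_1,f_2$ be solutions with the same datum, viewed on $\mathbb R^d$, with densities $\rho^{(1)},\rho^{(2)}$ and coefficients $a_1,a_2$. Fix $T$.

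By (1.2) and Lemma 2.3 along straight lines, both densities are bounded below uniformly in $x$ for a short time. Theorem A(b), applied at every $x_0$, extends this bound to $(0,T+1]$. Lemma 2.4(i) therefore gives $\alpha>0$ such that
$$|\nabla_vf_i|+|v|f_i\le Ct^{-3/4+\alpha}\langle v\rangle^{1-m}\qquad(0<t\le1).\tag{5.1}$$

*Step 1: energy estimate.* Choose $q>d/2$ and $l>d/2+1$ with $l+q+1+d/2<m$. Put
$$\omega=\langle v\rangle^{l+q}(1+|x|^2+|v|^2)^{-q/2}.$$
Then
$$|\mathsf T\omega|+\langle v\rangle|\nabla_v\omega|\le C\omega,\qquad\langle v\rangle^l\langle x\rangle^{-q}\le\omega\le\langle v\rangle^{l+q}\langle x\rangle^{-q}.$$
In particular $\omega\langle v\rangle^{1-m}\in L^2(\mathbb R^{2d})$. With (5.1), this justifies the integrations by parts below at positive times.

The difference $u=f_1-f_2$ satisfies
$$\mathsf Tu=a_1Lu+\nabla_v\cdot F,\qquad F=(a_1-a_2)(\nabla_vf_2+vf_2).$$
Let $N(t)=\int_0^t\|\omega F\|_{L^2}^2$. Testing the equation for $f_2$ with $\omega^2f_2$ shows that $N(t)<\infty$. By dominated convergence, $\|\omega u(t)\|_{L^2}\to0$ as $t\to0$. Testing with $\omega^2u$ and using Grönwall's lemma gives, for $t\le1$,
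$$\sup_{s\le t}\|\omega u(s)\|_{L^2}^2+\int_0^t\|\omega\nabla_vu\|_{L^2}^2\le CN(t).$$

Put $W=\langle x\rangle^{-q}u$. Then $\mathsf TW=\nabla_v\cdot F_1+F_0$, where
$$F_1=\langle x\rangle^{-q}\big(a_1(\nabla_vu+vu)+F\big),\qquad F_0=u\,v\cdot\nabla_x\langle x\rangle^{-q}.$$
With $\|\cdot\|_*=\|\langle v\rangle^{l-1}\cdot\|_{L^2}$, we have
$$\sup_{s\le t}\|W(s)\|_*^2+\int_0^t\big(\|F_1\|_*^2+\|F_0\|_*^2\big)\le CN(t).\tag{5.2}$$

*Step 2: short-time averaging.* Let $\varrho=\int W\,dv=\langle x\rangle^{-q}(\rho^{(1)}-\rho^{(2)})$. We claim that
$$\int_0^t\|\varrho\|_{L^2_x}^2\le Ct^{3/2}N(t).\tag{5.3}$$

Take the Fourier transform in $x$. For $\xi\ne0$, add $b\hat W$ to both sides of the equation, with $b=|\xi|t^{1/2}$. Duhamel's formula and an integration by parts in $v$ give
$$\hat\varrho(s,\xi)=\int_0^se^{-br}\int e^{-ir\xi\cdot v}\big(b\hat W+ir\xi\cdot\hat F_1+\hat F_0\big)(s-r,\xi,v)\,dv\,dr.$$
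For a function $\Psi(v)$, Plancherel's theorem in the direction of $\xi$ and the Cauchy–Schwarz inequality in the other directions give
$$\int_{\mathbb R}\Big|\int e^{-ir\xi\cdot v}\Psi\,dv\Big|^2dr\le\frac C{|\xi|}\int\langle v\rangle^{2l-2}|\Psi|^2\,dv.$$

For the first two terms of $\hat\varrho$, use Cauchy–Schwarz in $r$, integrate over $s\in(0,t)$, and apply this bound. The resulting factors are
$$\frac1{|\xi|}\int_0^tb^2e^{-2br}dr\le t^{1/2},\qquad\frac1{|\xi|}\int_0^tr^2|\xi|^2e^{-2br}dr\le t^{3/2}.$$
For the third term use $l-1>d/2$ directly. After integrating in $\xi$,
$$\int_0^t\|\varrho\|_{L^2}^2\le C\int_0^t\big(t^{1/2}\|W\|_*^2+t^{3/2}\|F_1\|_*^2+t^2\|F_0\|_*^2\big).$$
With (5.2), this proves (5.3).

*Step 3: conclusion.* The densities are bounded below, so $|a_1-a_2|\le C|\rho^{(1)}-\rho^{(2)}|$. By (5.1),
$$\|\omega F(s)\|_{L^2}^2\le Cs^{-3/2+2\alpha}\|\varrho(s)\|_{L^2}^2.$$
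Split $(0,t)$ dyadically and use (5.3):
$$N(t)\le C\sum_{j\ge0}(2^{-j}t)^{2\alpha}N(2^{-j}t)\le Ct^{2\alpha}N(t).$$
Hence $N(t)=0$ for small $t$, and $f_1=f_2$ on a short interval. Its length depends only on the upper bounds for $\|f_i\|_m$ and the lower bounds for the densities. Repeating the argument covers $(0,T]$, and $T$ is arbitrary. ∎

## References

[AZ] F. Anceschi, Y. Zhu, *On a spatially inhomogeneous nonlinear Fokker–Planck equation: Cauchy problem and diffusion asymptotics*, Anal. PDE 17 (2024), 379–420; arXiv:2102.12795.

[BDMMS] E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, *Hypocoercivity without confinement*, Pure Appl. Anal. 2 (2020).

[CKS] J. A. Carrillo, D. Koo, S. Song, *Conditional hypocoercivity for nonlinear kinetic Fokker–Planck equations*, arXiv:2607.26616.

[DL] R. J. DiPerna, P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989).

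[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).

[GH] W. Golding, C. Henderson, *Global smooth solutions to the inhomogeneous Landau–Fermi–Dirac equation*, arXiv:2608.31071.

[GIMV] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

[GMM] M. P. Gualdani, S. Mischler, C. Mouhot, *Factorization of non-symmetric operators and exponential H-theorem*, Mém. Soc. Math. Fr. 153 (2017).

[HST1] C. Henderson, S. Snelson, A. Tarfulea, *Local solutions of the Landau equation with rough, slowly decaying initial data*, Ann. Inst. H. Poincaré C 37 (2020).

[HST2] C. Henderson, S. Snelson, A. Tarfulea, *Self-generating lower bounds and continuation for the Boltzmann equation*, Calc. Var. Partial Differential Equations 59 (2020).

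[HW] C. Henderson, W. Wang, *Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation*, Discrete Contin. Dyn. Syst. 44 (2024).

[IM] C. Imbert, C. Mouhot, *The Schauder estimate in kinetic theory with application to a toy nonlinear model*, Ann. H. Lebesgue 4 (2021); arXiv:1801.07891.

[IS] C. Imbert, L. Silvestre, *Global regularity estimates for the Boltzmann equation without cut-off*, J. Amer. Math. Soc. 35 (2022).
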